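\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dd}{\mathrm d}
\newcommand{\ic}{\mathrm i}
\newcommand{\RS}{\mathfrak S}
\newcommand{\B}{\mathsf B}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\bs}{\boldsymbol}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Complex cubic ensemble: the full sequence of degrees]{Full sequence asymptotics in the two-cut phase region of the complex cubic ensemble}
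\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Barhoumi, Bleher, Dea\~no, and Yattselev found theta-function asymptotics of the polynomials orthogonal with the weight $e^{-n(-z^3/3+tz)}$, for $t$ in the two-cut region, along subsequences of degrees $n$ that stay away from the theta divisor. We determine exactly when this restriction can be dropped. For every $t$ in the region, the relative error of their formula tends to zero if and only if $nd_n\to\infty$, where $d_n$ is the distance to the divisor. As a consequence, the formula holds along the full sequence for almost every $t$, and it fails on a set of Hausdorff dimension $3/2$. Adding $K$ explicit corrections to the phases lowers this dimension to exactly $3/(2K+2)$. One correction gives the relative error $\cO(1/n)$ along the full sequence for all $t$ outside a set of dimension one. The proofs rest on the Riemann--Hilbert method, on a global parametrization of the region by periods, and on the fact that the first correction vanishes nowhere.
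\end{abstract}

\keywords{cubic random matrix model, non-Hermitian orthogonality, theta divisor, Riemann--Hilbert problem, Diophantine approximation, Hausdorff dimension.}
\subjclass[2020]{33C47, 30E15, 15B52, 11J83}

\maketitle

\section{Introduction}

The complex cubic ensemble is the unitary ensemble with the potential
\[
V(z;t)=-\frac{z^3}3+tz,\qquad t\in\C,
\]
whose eigenvalues are integrated along a contour $\Gamma$ running from $e^{\pi\ic}\infty$ to $e^{\pi\ic/3}\infty$. Its partition function is the entire function
\[
Z_n(t)=\int_{\Gamma^n}\prod_{j<k}(z_j-z_k)^2\prod_{j=1}^ne^{-nV(z_j;t)}\dd z_j .
\]
The ensemble is studied through the monic polynomials $P_n(z;t,N)$ of least degree for which
\[
\int_\Gamma z^kP_n(z;t,N)e^{-NV(z;t)}\dd z=0,\qquad k\in\{0,\ldots,n-1\}.
\]
When the degree is $n$, write $P_n=z^n+p_nz^{n-1}+\cdots$ and $h_n=\int_\Gamma P_n^2e^{-NV}\dd z$. For fixed $N$, the recurrence coefficients are $\gamma_n^2=h_n/h_{n-1}$ and $\beta_n=p_n-p_{n+1}$. Polynomials of full degree satisfy
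\begin{equation}\label{scaling}
P_n(z;t,N)=c^nP_n\big(z/c;t/c^2,n\big),\qquad c=(n/N)^{1/3},
\end{equation}
so we take $N=n$ unless the contrary is stated. In this case $\deg P_n=n$ if and only if $Z_n(t)\ne0$, and Heine's formula and the Toda equation read
\begin{equation}\label{toda}
p_n=n^{-1}\partial_t\log Z_n(t),\qquad \gamma_n^2=n^{-2}\partial_t^2\log Z_n(t).
\end{equation}

The $t$-plane splits into a one-cut and a two-cut region. The former was analyzed by Bleher and Dea\~no \cite{BD} and by Bleher, Dea\~no, and Yattselev \cite{BDY}. The zero distribution for $t$ on the symmetry line of the phase diagram was studied by Huybrechs, Kuijlaars, and Lejon \cite{HKL}. The two-cut region, which we denote by $O$, is the subject of the work of Barhoumi, Bleher, Dea\~no, and Yattselev \cite{BBDY}; see \cite{BBDY1,BBDY2} for the connection with the Airy solutions of Painlev\'e~II. To each $t\in O$ there correspond two real periods $\Phi(t)=(\omega(t),\tau(t))$. The leading terms in \cite[Theorems~4.1 and~4.2]{BBDY} have a theta function in the denominator, whose size is that of
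\begin{equation}\label{dn}
d_n(t):=\dist\big(n\Phi(t),\Lambda\big),\qquad \Lambda:=\big(\tfrac12,\tfrac12\big)+\Z^2 .
\end{equation}
Those theorems give the error $\cO(1/n)$ along subsequences $\N(t,\varepsilon)$ on which $d_n(t)$ is bounded below. For almost every $t$, such a subsequence omits a positive proportion of the degrees. Restrictions of this kind are customary in non-Hermitian orthogonality; see Bertola and Mo \cite{BMo}, Suetin \cite{Su}, and Aptekarev and Yattselev \cite{AY}. Neighborhoods of poles were treated in related Painlev\'e problems by Bertola and Tovbis \cite{BT} and Buckingham and Miller \cite{BM}, and formal corrections to theta-function asymptotics were derived by Eynard \cite{E}.

The goal of this work is to find the exact range of validity of the formula of \cite{BBDY}, both in $n$ and in $t$, and to correct the formula beyond that range. One would like it to hold along the full sequence for every $t\in O$. We show that this is true for almost every $t$ but false in general: the relative error tends to zero precisely when $nd_n(t)\to\infty$. The structure of the paper is the following.
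\begin{itemize}
\item Section~\ref{s:eq} recalls the equilibrium problem and shows that $\Phi$ provides global coordinates on $O$.
\item Section~\ref{s:main} states the main results: asymptotics without a restriction on the degree, the exact order of the error, and the size of the exceptional sets.
\item Sections~\ref{s:per}--\ref{s:metric} contain the proofs. They deal, in this order, with the periods, the asymptotic analysis, and the metric statements.
\end{itemize}

\section{Equilibrium Measure and Its Periods}\label{s:eq}

For $t,m\in\C$ put
\[
Q(z;t,m):=\tfrac14(z^2-t)^2+z+m .
\]
A \emph{short trajectory} is an arc that joins two zeros of $Q$ and on which $-Q(z)\dd z^2>0$. We use the following facts from \cite[Theorems~2.1, 3.1, 3.2 and Sections~5.3, 5.5, 6.2]{BBDY}.

\begin{theorem}\label{t:geom}
The set $O$ is a domain that does not contain the origin. For $t\in O$, let $\mu_t$ be the equilibrium measure of the S-curve in the field $\re V$, let $m(t)=\int z\,\dd\mu_t(z)$, and let $Q=Q(\cdot\,;t,m(t))$.
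\begin{enumerate}
\item The polynomial $Q$ has four simple zeros $a_1,b_1,a_2,b_2$, which are real analytic in $t$. The support $J=J_1\cup J_2$ of $\mu_t$ consists of short trajectories $J_i$ running from $a_i$ to $b_i$. Moreover, $\dd\mu_t=-w_+\dd z/(\pi\ic)$, where $w=Q^{1/2}\sim z^2/2$ is holomorphic off $J$ and $+$ denotes the left side.
\item A third short trajectory runs from $b_1$ to $a_2$. All three have the same half-plane domain of $-Q\dd z^2$ on their left.
\item Let $\cQ(z)=\int_{b_2}^zw\,\dd z$. Then $\re\cQ>0$ on both sides of the open arcs of $J$. The contour $\Gamma$ can be chosen to contain $J$, with $\re\cQ<0$ on $\Gamma\setminus J$. Its subarc $I$ from $b_1$ to $a_2$ is homotopic to the third trajectory. For a constant $\ell$,
\[
g(z):=\int\log(z-x)\dd\mu_t(x)=\tfrac12\big(V(z)-\ell\big)+\cQ(z).
\]
\item As $t$ tends to a finite point of $\partial O$, the polynomial $Q$ converges and the endpoints of one of the three trajectories merge. On a boundary arc $C_{\mathsf{split}}$, the points $b_1,a_2$ merge into a double zero and the other two zeros stay simple.
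\end{enumerate}
\end{theorem}

Let $\RS$ be the elliptic curve $w^2=Q(z)$, whose first sheet carries the above branch of $w$. Let $\bs\beta$ be a clockwise loop around $J_1$ on the first sheet. Take a loop around $I$ that crosses each $J_i$ once, and let $\bs\alpha$ be the lift whose part to the left of $\Gamma$ lies on the second sheet. We orient $\bs\alpha$ so that, when collapsed onto $I$, it runs from $a_2$ to $b_1$ on the first sheet. This is the canonical homology basis of \cite[Section~7.1]{BBDY}. Set
\[
\Omega:=\oint_{\bs\alpha}\frac{\dd z}w,\qquad \B:=\frac1\Omega\oint_{\bs\beta}\frac{\dd z}w,\qquad \im\B>0 .
\]
For a differential $\eta$ and a vector $\xi\in\C^2$ we write
\[
\Per\eta:=\frac1{2\pi\ic}\Big(-\oint_{\bs\beta}\eta,\ \oint_{\bs\alpha}\eta\Big),\qquad [\xi]:=\xi_1+\B\xi_2 .
\]
The map $\xi\mapsto[\xi]$ identifies $\R^2$ with $\C$. The periods in \eqref{dn} are
\[
\Phi(t)=(\omega(t),\tau(t)):=\Per(w\,\dd z),
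\]
and $\omega(t)=\mu_t(J_1)$.

\begin{theorem}\label{t:period}
The map $\Phi$ is a real analytic diffeomorphism of $O$ onto $(0,1)\times(0,\infty)$, and
\begin{equation}\label{dPhi}
[\dd\Phi]=\frac2\Omega\,\dd t .
\end{equation}
At every point of $O$, each endpoint $e\in\{a_1,b_1,a_2,b_2\}$ satisfies
\begin{equation}\label{CR}
\frac{\partial e}{\partial\bar t}=\frac{4\pi}{|\Omega|^2\,\im\B\; Q'(e)}\neq0 .
\end{equation}
\end{theorem}

Formula \eqref{CR} is a pointwise form of the non-analyticity proved in \cite[Theorem~3.2]{BBDY}. For the use of real periods as coordinates on such families of curves, see Bertola \cite{B}. Theorem~\ref{t:period} is proved in Section~\ref{ss:period}.

\section{Main Results}\label{s:main}

We begin with the functions that enter the leading term. Let
\[
\kappa(z):=\left(\frac{(z-b_1)(z-b_2)}{(z-a_1)(z-a_2)}\right)^{1/4},\qquad A:=\frac{\kappa+\kappa^{-1}}2,\qquad A^*:=\frac{\kappa-\kappa^{-1}}{2\ic},
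\]
where $\kappa$ is holomorphic off $J$ and $\kappa(\infty)=1$. With paths that avoid $J\cup I$, put
\[
v(z):=\frac1\Omega\int_z^\infty\frac{\dd z}w,\qquad U:=2v(b_2),\qquad L:=b_1-a_1+b_2-a_2 .
\]
For $\xi\in\C^2$ define
\[
\Theta(v;\xi):=\sum_{k\in\Z}e^{\pi\ic\B(k+\xi_2)^2+2\pi\ic(k+\xi_2)(v+\xi_1)},\qquad
f(v;\xi):=\frac{\theta(0)\Theta(v;\xi)}{\theta(v)},
\]
where $\theta(v):=\Theta(v;0)$. The zeros of $\theta$ are simple and form the set $[\Lambda]$, and $\Theta(v;\xi)$ is an exponential multiple of $\theta(v+[\xi])$. If $\xi_2$ is real, an integer shift of $\xi$ multiplies $f$ by a unimodular constant. Therefore
\begin{equation}\label{fsize}
|f(0;\xi)|\asymp\dist(\xi,\Lambda),\qquad \xi\in\R^2,
\end{equation}
locally uniformly in $t$. Here $\asymp$ means that each side is at most a constant multiple of the other.

Next we define corrections to the phases $n\Phi$. Regard $m$ as an independent variable near $m(t)$. Let $\sum_{j\ge-1}\hbar^j\sigma_j$ be the formal solution of $\sigma'+\sigma^2=\hbar^{-2}Q(z;t,m)$, that is,
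\[
\sigma_{-1}=w,\qquad 2w\sigma_{j+1}=-\sigma_j'-\sum_{k=0}^j\sigma_k\sigma_{j-k}.
\]
The periods $\Pi_j(t,m):=\Per(\sigma_{2j-1}\dd z)$, $j\ge0$, familiar from the work of Voros \cite{V}, are holomorphic in $(t,m)$, and
\begin{equation}\label{dm}
\partial_m\Pi_0=\frac{\Omega}{4\pi\ic}(-\B,1).
\end{equation}
Since $\im\B\ne0$, the map $m\mapsto\im\Pi_0(t,m)\in\R^2$ has an invertible differential at its zero $m(t)$. Hence there is a unique formal series $\hat m=m(t)+m_1\hbar^2+m_2\hbar^4+\cdots$ for which
\begin{equation}\label{Phij}
\sum_{j\ge0}\hbar^{2j}\Pi_j(t,\hat m)=:\sum_{j\ge0}\hbar^{2j}\Phi_j(t)
\end{equation}
has real coefficients. The maps $\Phi_j:O\to\R^2$ are real analytic and $\Phi_0=\Phi$.

\begin{proposition}\label{p:corr}
Let
\[
g_2=\tfrac43t^2+4m,\qquad g_3=\tfrac8{27}t^3+\tfrac43tm+1,\qquad \Delta=g_2^3-27g_3^2,
\]
so that $\Delta$ is a constant multiple of the discriminant of $Q$. Then
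\begin{equation}\label{Phi1}
[\Phi_1(t)]=\frac{\partial_m\Delta}{12\,\Omega\,\Delta}\bigg|_{m=m(t)},
\end{equation}
and $\Phi_1(t)\ne0$ for every $t\in O$. For $j\ge2$, the zero set of $\Phi_j$ is closed and nowhere dense in $O$.
\end{proposition}

Proposition~\ref{p:corr} is proved in Sections~\ref{ss:first}--\ref{ss:higher}. For an integer $K\ge0$ set
\[
\xi_{n,K}(t):=\sum_{j=0}^Kn^{1-2j}\Phi_j(t),\qquad d_{n,K}(t):=\dist\big(\xi_{n,K}(t),\Lambda\big),
\]
so that $d_{n,0}=d_n$. The first theorem requires no subsequence.

\begin{theorem}\label{t:asymp}
Let $K\ge0$ and let $\mathcal K\subset O$ be compact. Write $f(v)=f(v;\xi_{n,K}(t))$. For all large $n$ and all $t\in\mathcal K$ there is a number
\begin{equation}\label{rho}
\rho=f(0)\big(1+\cO(n^{-1})\big)+\cO\big(n^{-2K-1}\big)
\end{equation}
that vanishes if and only if $Z_n(t)=0$ and has the following properties when it is not zero. Uniformly for $z$ at a fixed positive distance from $J$,
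\begin{equation}\label{Pn}
\rho P_n(z)=\big(A(z)f(v(z))+\cO(n^{-1})\big)e^{ng(z)} .
\end{equation}
Uniformly for $z\in J$ at a fixed positive distance from the endpoints,
\[
\rho P_n(z)=\sum_\pm\big(A_\pm(z)f(v_\pm(z))+\cO(n^{-1})\big)e^{ng_\pm(z)} .
\]
Furthermore,
\begin{equation}\label{coeffs}
\begin{aligned}
\rho\,e^{n\ell}h_n&=\tfrac\pi2Lf(U)+\cO(n^{-1}),\\
\rho^2\gamma_n^2&=\tfrac1{16}L^2f(U)f(-U)+\cO(n^{-1}),\\
\rho\,\big(p_n+nm(t)\big)&=\tfrac2\Omega f'(0)+\cO(n^{-1}).
\end{aligned}
\end{equation}
All the estimates are uniform in $t\in\mathcal K$.
\end{theorem}

By \eqref{scaling}, the theorem covers all $n,N,t$ with $n$ large and $t(N/n)^{2/3}\in\mathcal K$. Thus the assumption of \cite{BBDY} that $n-N$ is bounded is not needed, and $\beta_n=p_n-p_{n+1}$ is obtained by applying the last line of \eqref{coeffs} twice.

We now measure the accuracy of the explicit formula obtained on replacing $\rho$ by $f(0)$. Put
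\[
\mathcal P_{n,K}(z):=A(z)\frac{f(v(z);\xi_{n,K})}{f(0;\xi_{n,K})}.
\]
The function $\mathcal P_{n,0}$ is the leading term $A\vartheta_n$ of \cite[Theorem~4.1]{BBDY} for $N_n=n$; see Section~\ref{ss:global}. For each $t$ choose any closed disk in $\C\setminus(J\cup I)$, let $\|\cdot\|$ be the supremum norm on it, and define the relative error
\[
E_{n,K}(t):=\min\left\{1,\frac{\|P_ne^{-ng}-\mathcal P_{n,K}\|}{\|\mathcal P_{n,K}\|}\right\}.
\]
If $Z_n(t)=0$ or $d_{n,K}(t)=0$, we regard the absolute error as infinite and set $E_{n,K}(t)=1$.

\begin{theorem}\label{t:sharp}
Fix $t\in O$ and $K\ge0$. For all large $n$,
\[
E_{n,K}(t)+\frac1n\ \le\ C\left(\min\left\{1,\frac1{n^{2K+1}d_{n,K}(t)}\right\}+\frac1n\right).
\]
If $\Phi_{K+1}(t)\neq0$, the reverse inequality holds with another positive constant. In particular, for every $t\in O$,
\begin{equation}\label{sharp0}
E_{n,0}(t)+\frac1n\ \asymp\ \min\left\{1,\frac1{nd_n(t)}\right\}.
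\end{equation}
\end{theorem}

Since $\|\mathcal P_{n,0}\|\asymp1/d_n$, relation \eqref{sharp0} settles the range of validity of the formula of \cite{BBDY} in each of its natural readings.

\begin{corollary}\label{c:crit}
For every $t\in O$ and along any infinite set of degrees,
\begin{enumerate}
\item $E_{n,0}\to0$ if and only if $nd_n\to\infty$;
\item $\|P_ne^{-ng}-\mathcal P_{n,0}\|\to0$ if and only if $nd_n^2\to\infty$;
\item $E_{n,0}=\cO(1/n)$ if and only if $\liminf d_n>0$.
\end{enumerate}
\end{corollary}

The correction $\Phi_1$ restores the rate $1/n$. Indeed, Theorem~\ref{t:sharp} gives $E_{n,1}=\cO(1/n)$ whenever $d_{n,1}\ge n^{-2}$. This inequality holds for all large $n$ if $nd_n\to\infty$. Because $\Phi_1\neq0$, it also holds for all large $n$ if $\omega$ and $\tau$ are rational, although $\mathcal P_{n,0}$ may then be undefined for infinitely many $n$. Theorems~\ref{t:asymp} and~\ref{t:sharp} are proved in Section~\ref{s:aa}.

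The last theorem concerns the full sequence of degrees. Dimension means Hausdorff dimension, and each stated value is attained in every disk contained in $O$.

\begin{theorem}\label{t:metric}
\leavevmode
\begin{enumerate}
\item For $K\ge0$, the set of $t\in O$ for which $E_{n,K}(t)\not\to0$ has dimension $3/(2K+2)$ and contains a dense $G_\delta$ set. In particular, the formula of \cite{BBDY} holds along the full sequence exactly off a set of dimension $3/2$.
\item For $K\ge1$, the set of $t\in O$ for which $E_{n,K}(t)$ is not $\cO(1/n)$ has dimension $3/(2K+1)$.
\item Let $\varphi(n)$ increase to infinity. If $\sum\varphi(n)^{-2}<\infty$, then for almost every $t\in O$,
\[
E_{n,0}(t)=\cO\big(\varphi(n)/n\big)\quad\text{and}\quad\gamma_n^2(t)=\cO\big(\varphi(n)^2\big).
\]
If the series diverges, both estimates fail for almost every $t\in O$.
\item For $\nu>1/2$, the set of $t\in O$ such that $|\gamma_n^2(t)|\ge n^{2\nu}$ infinitely often has dimension $3/(1+\nu)$.
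\end{enumerate}
\end{theorem}

For instance, $E_{n,0}=\cO(n^{-1/2}\log^an)$ almost everywhere if and only if $a>1/2$. By (2), for every $t$ outside a set of dimension zero, some $\mathcal P_{n,K}$ has relative error $\cO(1/n)$ along the full sequence. By (1) and Baire's theorem, that set is not empty. Theorem~\ref{t:metric} is proved in Section~\ref{s:metric}.

We note the limits of these statements. The lower bounds are proved for $N=n$ only, no uniformity up to $\partial O$ is claimed, and we do not know whether $\Phi_j$ has zeros when $j\ge2$.

\section{Periods}\label{s:per}

Let $\mathfrak a$ be a local primitive of $\dd z/(\Omega w)$. For a meromorphic differential $\eta$ on $\RS$ without residues, Riemann's bilinear relation is
\begin{equation}\label{bilinear}
[\Per\eta]=-\sum\operatorname{res}(\mathfrak a\eta).
\end{equation}

\subsection{Proof of Theorem~\ref{t:period}}\label{ss:period}

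At infinity on the first sheet,
\[
\partial_tw=-\frac{z^2-t}{4w}=-\frac12+\cO(z^{-3}),\qquad \mathfrak a=\mathrm{const}-\frac2{\Omega z}+\cO(z^{-3}).
\]
Both expressions change sign on the second sheet. Each point at infinity therefore contributes the residue $-1/\Omega$ to \eqref{bilinear}, and
\begin{equation}\label{dt}
[\Per(\partial_tw\,\dd z)]=2/\Omega .
\end{equation}
Since $\Phi(t)=\Pi_0(t,m(t))$ and $[\partial_m\Pi_0]=0$ by \eqref{dm}, we get \eqref{dPhi}. In particular, $\Phi$ is a local diffeomorphism.

The imaginary part of \eqref{dPhi} gives $\partial_{\bar t}\tau=\ic/(\overline\Omega\,\im\B)$, while \eqref{dm} gives $\partial_{\bar t}\tau=\Omega\,\partial_{\bar t}m/(4\pi\ic)$. Hence $\partial_{\bar t}m=-4\pi/(|\Omega|^2\im\B)$. Differentiating $Q(e;t,m(t))=0$ in $\bar t$ yields \eqref{CR}.

A primitive of $w$ maps the domain in Theorem~\ref{t:geom}(2) conformally onto a half-plane. So $-w_+\dd z/\ic$ has the same sign on the three short trajectories, and their lengths in the metric $|Q|^{1/2}|\dd z|$ are $\pi\omega$, $\pi\tau$, and $\pi(1-\omega)$. Thus $\Phi(O)\subset(0,1)\times(0,\infty)$. It remains to show that $\Phi$ is proper, since it is then a covering of a simply connected domain by a connected one.

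A trajectory of a polynomial quadratic differential is the shortest path between its endpoints \cite[\S16]{Str}. By Theorem~\ref{t:geom}(4), one of the three lengths tends to zero as $t$ approaches a finite boundary point.

Suppose next that $t\to\infty$. Then the largest modulus $R$ of the zeros tends to infinity. The zeros sum to zero, so in the variable $z/R$ the chain of three trajectories has diameter at least $1$. A part of it of Euclidean length at least $1/2$ lies at distance at least $1/16$ from all four zeros. Consequently $\pi(1+\tau)\ge cR^3$ with an absolute constant $c>0$, and $\tau\to\infty$. \qed

\subsection{Proof of \eqref{Phi1}}\label{ss:first}

By \eqref{dm} and \eqref{Phij}, $[\Phi_1]=[\Pi_1]$. We have
\[
\sigma_1=\frac{Q''}{8w^3}-\frac{5Q'^2}{32w^5}=\frac{Q''}{48w^3}+\frac5{48}\Big(\frac{Q'}{w^3}\Big)' .
\]
In the coordinate $\sqrt{z-e}$ at a zero $e$ of $Q$, the residue of $\mathfrak aQ''w^{-3}\dd z$ is $4Q''(e)/(\Omega Q'(e)^2)$. There are no other poles. Hence
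\[
[\Pi_1]=-\frac1{12\Omega}\sum_e\frac{Q''(e)}{Q'(e)^2}=\frac1{12\Omega}\,\partial_m\log\prod_eQ'(e),
\]
because $\partial_me=-1/Q'(e)$. The product is a constant multiple of $\Delta$, since $g_2$ and $-g_3$ are the classical invariants of the quartic $4Q$. \qed

\subsection{Non-vanishing of $\Phi_1$}\label{ss:nonvan}

We show that the periods cannot all be real on the curve $\partial_m\Delta=0$ unless $t=0$. The tool is the following observation.

\begin{lemma}\label{l:poisson}
Let $X$ be holomorphic in the upper or lower half-plane and continuous up to $\R$, except at finitely many points $x_j$ where it is $\cO(|\zeta-x_j|^{-1/2})$. Assume that $X(\zeta)=\cO(|\zeta|^{-5/4})$ at infinity and that $\im X\not\equiv0$ on $\R$. Let $\zeta_0$ lie in the open half-plane and let $r>0$. If for real $x$ we have $\im X(x)\ge0$ when $|x-\zeta_0|<r$ and $\im X(x)\le0$ when $|x-\zeta_0|>r$, then $\im X(\zeta_0)>0$.
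\end{lemma}

\begin{proof}
By Cauchy's theorem, $\int_\R X\,\dd x=0$ and $X$ is the Poisson integral of its boundary values. Hence
\[
\im X(\zeta_0)=\frac{|\im\zeta_0|}\pi\int_\R\Big(\frac1{|x-\zeta_0|^2}-\frac1{r^2}\Big)\im X(x)\,\dd x>0.\qedhere
\]
\end{proof}

\emph{Step 1: reduction to one parameter.} Let $t\in O$ and $m=m(t)$. The functions $x=w-(z^2-t)/2$ and $y=2xz-1$ map $\RS$ birationally onto the curve
\[
-y^2=4x^3-4tx^2-4mx-1=4(x-t/3)^3-g_2(x-t/3)-g_3 .
\]
Modulo exact differentials, $w\,\dd z$ equals $-z\,\dd x=-(1+y)\dd x/(2x)$. All periods of $w\,\dd z$ are imaginary, because $\Phi$ is real and the residues are $\pm1$. So all periods of $y\,\dd x/x$ are imaginary, and its residues over $x=0$ are $\pm1$. In other words,
\begin{equation}\label{star}
\text{every period is a real multiple of $2\pi\ic$ times the residue.}
\end{equation}
This property survives affine changes of $x$, multiplication of the differential by a constant, and complex conjugation.

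Assume that $\partial_m\Delta=12(g_2^2-6tg_3)$ vanishes. Then $g_2g_3\ne0$, since $\Delta\ne0$ and $t\ne0$. Replace $x$ by $t/3+cx$ with $c^2=g_2/3$, and put $u=g_3/c^3$. The differential becomes a constant multiple of
\[
\eta_u=\frac{\sqrt{T(x)-u}}{1+2ux}\,\dd x,\qquad T(x):=4x^3-3x,
\]
with poles over $x_0=-1/(2u)$. Since
\[
T(x_0)-u=-\frac{(1-u^2)(1-2u^2)}{2u^3}
\]
and the residues are not zero, $u^2\notin\{0,1/2,1\}$. The residues equal $\pm\ic/(\sqrt8\,\varpi(u))$, where
\[
\varpi(u):=u^{5/2}\big((1-u^2)(1-2u^2)\big)^{-1/2}.
\]
We take the branch of $\varpi$ in the upper half-plane that is positive for small $u>0$. Changing the sign of $c$ and conjugating if necessary, we may assume that $u$ lies in the closed first quadrant. By \eqref{star}, all periods of $\varpi(u)\eta_u$ are real.

Now let $u$ vary. For $-1<u<1$, let $e_1<e_2<e_3$ be the roots of $T=u$. The function
\[
G(u):=\int_{e_1}^{e_2}\frac{\sqrt{T(x)-u}}{1+2ux}\,\dd x
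\]
is positive and analytic on $(-1,1/\sqrt2)$, and it continues analytically to the upper and lower half-planes. The substitution $x\mapsto-x$ shows that
\begin{equation}\label{Gminus}
G(-u)=\int_{e_2}^{e_3}\frac{\sqrt{u-T(x)}}{1+2ux}\,\dd x,\qquad 0<u<1 .
\end{equation}
Thus $G(u)$ and $\ic G(-u)$ are half-periods of $\eta_u$. It suffices to prove that
\[
X_1(u):=\varpi(u)G(u),\qquad X_2(u):=\varpi(u)\big(G(u)-\ic G(-u)\big)
\]
are never both real in the closed first quadrant with $0,1/\sqrt2,1$ removed.

These functions are $\cO(u^{5/2})$ at the origin. They are bounded at infinity, because rescaling $x$ by $u^{1/3}$ gives $G(\pm u)=\cO(u^{-1/2})$. As $u\to u_0\in\{1/\sqrt2,1\}$, the paths of integration can be chosen so that $|x-x_0|$ is at least a constant times the distance from $x$ to each root that approaches $x_0$. So $G(\pm u)$ stays bounded, and $X_j=\cO(|u-u_0|^{-1/2})$.

\smallskip
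\emph{Step 2: boundary signs.} We claim that the signs on the boundary of the quadrant are as follows.
\begin{equation}\label{table}
\begin{array}{c|cccc}
u&\ic\R_+&(1,\infty)&(1/\sqrt2,1)&(0,1/\sqrt2)\\
k=u^{-2}&(-\infty,0)&(0,1)&(1,2)&(2,\infty)\\ \hline
\im X_1&-&0&+&0\\
\im X_2&0&+&+&-
\end{array}
\end{equation}
On these four sets, $\varpi/|\varpi|$ equals $e^{5\pi\ic/4}$, $-1$, $\ic$, and $1$, respectively. The last column follows from $G(\pm u)>0$.

Let $1/\sqrt2<u<1$. Then $G(-u)>0$, so $\im X_1=\im X_2=|\varpi|\re G(u)$. Here $e_1<x_0<-1/2<e_2$, and
\[
\re G(u)=G_0(u):=\frac1{2u}\,\mathrm{p.v.}\!\int_{e_1}^{e_2}\frac{\sqrt{T(x)-u}}{x-x_0}\,\dd x .
\]
This is positive, because $T(x_0+a)-T(x_0-a)=2aT'(x_0)+8a^3>0$ for $a>0$. The third column follows.

On the same interval, $G-G_0$ is $\pm\pi\ic$ times the residue, so $X_1=\varpi G_0\pm\pi/\sqrt8$. Also, $G_0$ is half the integral of $\eta_u$ over a loop around $e_1,e_2,x_0$. For all $u>1/\sqrt2$ these three points lie in $\{\re x<0\}$, while $e_3>0$. Hence $G_0$ continues analytically along $(1/\sqrt2,\infty)$ and remains real. Thus $X_1$ is real on $(1,\infty)$, and there $\im X_2=|\varpi|\re G(-u)$.

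For $u>1$, take the path in \eqref{Gminus} from the complex root $e_2$ to $-1/2$ along the arc on which $T$ is real, and then along the real axis to $e_3$. The indentation at $x_0$ contributes an imaginary number. Integration by parts gives
\[
2u\re G(-u)=\int_{-1}^u\log\left|\frac{x_3(a)-x_0}{x_2(a)-x_0}\right|\frac{\dd a}{2\sqrt{u-a}},
\]
where $x_2(a)$ and $x_3(a)>1/2$ are the two solutions of $T=a$ on the path. If $a<1$, then $x_2<x_3$ and $x_2+x_3>0>2x_0$. If $a>1$, then $|x_2|^2=x_3^2-3/4$ and $\re x_2=-x_3/2$. In both cases $|x_2-x_0|<|x_3-x_0|$, which proves the second column.

On $\ic\R_+$ we have $G(-u)=\overline{G(u)}$, so $X_2=-2|\varpi|\re(e^{\pi\ic/4}G)$ is real. To find the sign of $\im X_1$ there, consider $X_1$ in the whole upper half-plane. It satisfies
\[
X_1(-\bar u)=\overline{X_2(u)-X_1(u)} .
\]
The three columns already proved show that $\im X_1\ge0$ on $(-1,1)$ and $\im X_1\le0$ on the rest of $\R$. Apply Lemma~\ref{l:poisson} to $-X_1$ in the variable $\zeta=1/u$, with $\zeta_0$ imaginary and $r=|\zeta_0-1|$. It gives $\im X_1<0$ on $\ic\R_+$, and \eqref{table} is proved.

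\smallskip
\emph{Step 3: the interior.} No column of \eqref{table} has two zeros, so only the open quadrant remains. The variable $k=u^{-2}$ maps it onto a half-plane, and $X_j=\cO(|k|^{-5/4})$ at infinity.

If $\re k\ge1$, the disk of radius $|k|$ about $k$ contains $(1,2)$ and misses $(-\infty,0)$. Lemma~\ref{l:poisson} then gives $\im X_1>0$. If $\re k\le1$, the disk of radius $|k-2|$ about $k$ contains $(0,2)$ and misses $(2,\infty)$, and the lemma gives $\im X_2>0$. So $X_1$ and $X_2$ are never both real, and $\Phi_1$ has no zeros in $O$. \qed

\subsection{Higher Corrections}\label{ss:higher}

By real analyticity, it is enough to show that $\Phi_j\not\equiv0$. We use the Voros coefficients of the Weber equation \cite{Ta}. For the potential $x^2/4-a$ and $j\ge1$, the integral of $\sigma_{2j-1}$ over an infinite contour passing between the two turning points is
\begin{equation}\label{weber}
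\pm\frac{(2^{1-2j}-1)B_{2j}}{2j(2j-1)}\,a^{1-2j},
\end{equation}
where $B_{2j}\neq0$ are the Bernoulli numbers.

Let $t$ tend to a point of $C_{\mathsf{split}}$ along an arc in $O$. Then $\tau\to0$, and $b_1,a_2$ tend to a double zero $c$. We may keep $\bs\alpha$ fixed, so the second components $\Pi_j^{(2)}$ are holomorphic near the limiting value of $(t,m)$. The derivative $\partial_m\Pi_0^{(2)}$ tends to a non-zero residue. We therefore use $a=\Pi_0^{(2)}$ as a coordinate in place of $m$. It vanishes when the two zeros merge, and it equals $\tau$ at $m(t)$.

Put $a=\tau(1+\zeta)$ with $|\zeta|\le1/2$. The cycle $\bs\beta$ is pinched between the merging zeros. After an affine change of variable of scale $\sqrt\tau$ centered between them, $\tau^{-2}Q\,\dd z^2$ converges to $(x^2/4-1-\zeta)\dd x^2$. Uniformly in $\zeta$,
\begin{equation}\label{pinch}
-\partial_a\Pi_0^{(1)}=\frac{\log\tau}{2\pi\ic}+\cO(1),\qquad \Pi_j^{(1)}=(\ic c_j+o(1))a^{1-2j},\quad j\ge1,
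\end{equation}
with real $c_j\ne0$. The first relation is the usual logarithmic growth of the period ratio in \eqref{dm}. The second follows from \eqref{weber} by dominated convergence, since $\sigma_{2j-1}=\cO(|z-z_c|^{1-4j})$ for $\sqrt\tau\ll|z-z_c|\ll1$, where $z_c$ is the midpoint of the merging zeros.

In \eqref{Phij} write $\hbar=\tau\varkappa$, and let $\zeta=\sum_{j\ge1}\zeta_j\varkappa^{2j}$ correspond to $\hat m$. Assume inductively that $\zeta_1,\ldots,\zeta_{j-1}\to0$. By \eqref{pinch} and Cauchy's estimates in $\zeta$, the coefficient of $\varkappa^{2j}$ in \eqref{Phij}, divided by $\tau$, is
\[
\tau^{2j-1}\Phi_j=\big(-\B\zeta_j+\ic c_j+o(1),\ \zeta_j+\cO(\tau)\big).
\]
Both components are real, $\re\B=\cO(1)$, and $\im\B\asymp|\log\tau|$. Hence $\zeta_j=(c_j+o(1))/\im\B$. This tends to zero, which continues the induction. It is also much larger than $\tau$, so $\Phi_j\neq0$ near the end of the arc. This completes the proof of Proposition~\ref{p:corr}. \qed

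\section{Asymptotic Analysis}\label{s:aa}

In this section $t$ ranges over a compact subset of $O$, and $n$ is large. Unless $t$ is said to be fixed, all estimates are uniform in $t$. We perturb $t$ to $t+s/n$ with $s$ bounded, but keep the contours and the function $g$ that belong to $t$. All the matrices below are then meromorphic in $s$.

\subsection{Initial Riemann--Hilbert Problem and Lens Opening}

Let $W(z)=e^{-nV(z;t)-sz}$, and let $\bs Y(z;s)$ be the matrix of Fokas, Its, and Kitaev \cite{FIK}. It is holomorphic off $\Gamma$ and satisfies
\[
\bs Y_+=\bs Y_-\begin{pmatrix}1&W\\0&1\end{pmatrix}\ \text{ on }\Gamma,\qquad
\bs Y=\big(\bs I+\bs Y_1z^{-1}+\cO(z^{-2})\big)z^{n\bs\sigma_3}\ \text{ as }z\to\infty,
\]
where $\bs\sigma_3=\operatorname{diag}(1,-1)$. It exists if and only if $Z_n(t+s/n)\neq0$, and the determinantal formulae show that $Z_n(t+s/n)\bs Y$ is entire in $s$. Its first row consists of $P_n$ and the Cauchy transform of $P_nW$, and
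\begin{equation}\label{Y1}
p_n=(\bs Y_1)_{11},\qquad h_n=-2\pi\ic(\bs Y_1)_{12},\qquad\gamma_n^2=(\bs Y_1)_{12}(\bs Y_1)_{21}.
\end{equation}

Open lenses around $J_1$ and $J_2$ within $\{\re\cQ>0\}$. Put
\[
\bs S:=e^{n\ell\bs\sigma_3/2}\,\bs Y e^{-n(g+\ell/2)\bs\sigma_3}\begin{pmatrix}1&0\\-\iota\, e^{-2n\cQ+sz}&1\end{pmatrix},
\]
where $\iota=1$ in the left halves of the lenses, $\iota=-1$ in the right halves, and $\iota=0$ elsewhere. As in \cite[Sections~8.2--8.3]{BBDY}, away from the endpoints the jumps of $\bs S$ are exponentially close to
\begin{equation}\label{jumps}
\begin{pmatrix}0&\varsigma_ie^{-sz}\\-\varsigma_i^{-1}e^{sz}&0\end{pmatrix}\ \text{ on }J_i,\qquad e^{2\pi\ic n\omega\bs\sigma_3}\ \text{ on }I,
\end{equation}
and to $\bs I$ on the remaining arcs. Here $\varsigma_1=e^{2\pi\ic n\tau}$ and $\varsigma_2=1$.

\subsection{Global Parametrix}\label{ss:global}

We use the standard theta-function construction \cite{DKMVZ} in the form
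\[
\bs F(z;\xi):=\begin{pmatrix}Af(v;\xi)&A^*f(U-v;\xi)\\-A^*f(v-U;\xi)&Af(-v;\xi)\end{pmatrix},\qquad \bs M:=\frac{\bs F}{f(0;\xi)}.
\]
We have $f(v+1)=e^{2\pi\ic\xi_2}f(v)$ and $f(v+\B)=e^{-2\pi\ic\xi_1}f(v)$. On $J$ we have $A_+=-A^*_-$ and $A^*_+=A_-$, and
\[
v_++v_-=U\ \text{ on }J_2,\qquad v_++v_-=U-1\ \text{ on }J_1,\qquad v_+-v_-=-\B\ \text{ on }I.
\]
Hence $\bs M$ has the jumps \eqref{jumps} with $s=0$ and with $\xi$ in place of $n\Phi$.

To see that $\bs F$ has no poles, extend $v$, $\kappa^2$, and $A$ to the second sheet as $U-v$, $-\kappa^2$, and $A^*$. Then $v$ is an Abel map, $\kappa^2$ is a function of degree two on $\RS$ with zeros $b_1,b_2$, and $A^2=(\kappa^2+1)^2/(4\kappa^2)$. So $A$ vanishes at infinity on the second sheet and at one more point $\bs z_0$. This point is finite. Otherwise $L=0$, which together with $a_1+b_1+a_2+b_2=0$ would make $Q$ even. By Abel's theorem,
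\[
v(\bs z_0)\equiv v(b_1)+v(b_2)-U\equiv(1+\B)/2\pmod{\Z+\B\Z}.
\]
Thus the zero of $A$ at $\bs z_0$ cancels the only zero of $\theta(v)$.

It follows that $\bs F$ is holomorphic off $J\cup I$, with at most fourth-root singularities at the endpoints, and that $\bs M(\infty)=\bs I$. Liouville's theorem gives $\det\bs M=1$ and shows that these properties determine $\bs M$. In particular, $\bs M(z;n\Phi)$ is the global parametrix of \cite[Section~8.4]{BBDY} for $N_n=n$, which identifies $\mathcal P_{n,0}$ with $A\vartheta_n$. If $\xi\in\Lambda$, then $\Theta(v;\xi)$ vanishes only for $v\equiv0$. Therefore,
\begin{equation}\label{nozero}
\text{for $\xi\in\Lambda$, the entries of the first row of $\bs F$ have no finite zeros,}
\end{equation}
and the same is true of their boundary values.

To include $s$, let $\eta=-\partial_tw\,\dd z+c\,\dd z/w$, where $c$ is chosen so that $\oint_{\bs\alpha}\eta=0$. By \eqref{dt}, $\oint_{\bs\beta}\eta=4\pi\ic/\Omega$. The function
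\[
\chi(z):=\frac z2-\int_{b_2}^z\eta=\chi_0+\chi_1z^{-1}+\cO(z^{-2})
\]
is bounded and holomorphic off $J\cup I$. It satisfies $\chi_++\chi_-=z$ on $J$ and $\chi_+-\chi_-=-4\pi\ic/\Omega$ on $I$. Consequently,
\[
\bs N(z;s):=e^{-s\chi_0\bs\sigma_3}\bs M(z;\xi(s))e^{s\chi(z)\bs\sigma_3},\qquad \xi(s):=\big(n\omega+2s/\Omega,\ n\tau\big),
\]
has the jumps \eqref{jumps} and equals $\bs I$ at infinity.

\begin{lemma}\label{l:dz}
Fix $C,\varepsilon>0$ and small disks about the endpoints. If $|s|\le C$, $|f(0;\xi(s))|\ge\varepsilon$, and $n$ is large, then $Z_n(t+s/n)\ne0$ and
\[
\bs S(z;s)=\bs N(z;s)+\cO(n^{-1})
\]
uniformly outside the disks. The same estimate holds for the coefficients of $z^{-1}$ at infinity.
\end{lemma}

\begin{proof}
This is the steepest descent estimate of \cite[Sections~8.5--8.7]{BBDY}, with the factor $e^{(n-N_n)V(z)}$ replaced by $e^{-sz}$. That factor is used only as an entire function with a locally bounded logarithm that is dominated by $e^{2n\cQ}$ on the tails of $\Gamma$. The global parametrix is used only through its jumps, its fourth-root singularities, its unit determinant, and its boundedness outside the disks. The last property holds here because $|f(0;\xi(s))|\ge\varepsilon$.

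Hence the Airy parametrices match $\bs N$ up to $\cO(1/n)$ on the circles, and all other jumps of the error matrix are exponentially close to $\bs I$ in $L^1\cap L^\infty$. The small norm theorem gives the claim. The endpoints, the local conformal maps, and the contours vary continuously with $t$, so the constants are locally uniform.
\end{proof}

\subsection{Estimates near the Theta Divisor}

Let $\lambda\in\Lambda$ be a point nearest to $n\Phi(t)$, and put
\begin{equation}\label{sK}
s_K:=-\frac\Omega2\big[\xi_{n,K}(t)-\lambda\big],\qquad\text{so that}\quad|s_K|\asymp d_{n,K}(t).
\end{equation}
The zeros of $s\mapsto f(0;\xi(s))$ are simple and form the lattice $s_0+\frac\Omega2(\Z+\B\Z)$. Fix $r>0$ smaller than a quarter of its shortest period. Then Lemma~\ref{l:dz} applies on the circle $|s-s_0|=r$.

We have $v(z)=2/(\Omega z)+\cO(z^{-3})$, $A=1+\cO(z^{-2})$, and $\theta'(0)=0$. So \eqref{toda} and \eqref{Y1} give, on this circle,
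\begin{equation}\label{logder}
\partial_s\log Z_n(t+s/n)=-nm(t)+s\chi_1+\partial_s\log f(0;\xi(s))+\cO(n^{-1}).
\end{equation}
Integrate this against $1$ and against $s$. We find that $Z_n(t+s/n)$ has exactly one zero $s_*$ inside the circle, that this zero is simple, and that
\begin{equation}\label{sstar0}
s_*=s_0+\cO(n^{-1}).
\end{equation}

The function $(s-s_*)\bs S-(s-s_0)\bs N$ is holomorphic in $s$ in the disk and is $\cO(1/n)$ on its boundary. By the maximum principle, it is $\cO(1/n)$ inside. At $s=0$ we get
\begin{equation}\label{master}
s_*\bs S(z;0)=s_0\bs M(z;n\Phi)+\cO(n^{-1}),
\end{equation}
and likewise for the coefficients of $z^{-1}$. A product in \eqref{master} is understood as a limit if its scalar factor vanishes. If $s=0$ lies outside the disk, then $d_n$ is bounded below and Lemma~\ref{l:dz} applies at $s=0$. In that case $Z_n(t)\neq0$, and \eqref{master} follows from \eqref{sstar0}. Thus \eqref{master} always holds, and $Z_n(t)=0$ if and only if $s_*=0$.

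By \eqref{logder} and the maximum principle, $\partial_s\log Z_n(t+s/n)+nm(t)-(s-s_*)^{-1}$ is bounded in the disk. Cauchy's estimate and \eqref{toda} give
\begin{equation}\label{gammapole}
\gamma_n^2(t)=-s_*^{-2}+\cO(1)
\end{equation}
when $|s_0|\le r/2$. For $|s_0|>r/2$ both sides are bounded by Lemma~\ref{l:dz}, so \eqref{gammapole} holds in all cases.

\subsection{Zeros of the Partition Function}

We need a more precise form of \eqref{sstar0}. The link between degenerate orthogonal polynomials and the quartic oscillator that we use is due to Bertola, Chavez-Heredia, and Grava \cite{BCG}. For the description of Painlev\'e poles by a pair of quantization conditions, see also Masoero \cite{M}.

\begin{lemma}\label{l:quant}
If $Z_n(t)=0$, then $d_{n,K}(t)=\cO(n^{-2K-1})$ for each fixed $K$.
\end{lemma}

\begin{proof}
Here $s_*=0$, and $d_n=\cO(1/n)$ by \eqref{sstar0}. Let $(q,\tilde q)$ be the first row of the residue of $\bs Y$ at $s=0$. Then $q$ is a polynomial of degree at most $n-1$ that is orthogonal to $1,\ldots,z^{n-1}$, and $\tilde q=\cO(z^{-n-1})$ is the Cauchy transform of $qe^{-nV}$. Put $y=qe^{-nV/2}$. Let $y_L$ and $y_R$ be the entire functions that equal $\tilde qe^{nV/2}$ to the left and to the right of $\Gamma$. Then $y=y_L-y_R$.

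By \eqref{master} and \eqref{nozero}, the entries in the first row of the residue of $\bs S$ are bounded above and below on bounded sets outside the endpoint disks. After multiplying $y,y_L,y_R$ by $e^{n\ell/2}$, we have on such sets
\begin{equation}\label{sizes}
\begin{aligned}
|y|&\asymp e^{n\re\cQ}&&\text{outside the lenses},\\
|y_L|&\asymp e^{n\re\cQ}&&\text{in the right halves of the lenses},\\
|y_L|&\asymp e^{-n\re\cQ}&&\text{to the left of }\Gamma,\\
|y_R|&\asymp e^{-n\re\cQ}&&\text{to the right of }\Gamma.
\end{aligned}
\end{equation}

The Wronskian of $y$ and $y_L$ equals that of $y$ and $y_R$. On both sides of $\Gamma$ it is a fixed multiple of $q\tilde q'-q'\tilde q+nV'q\tilde q$. It is therefore bounded, hence constant. It is not zero, because $y$ and $y_L$ are not proportional by \eqref{sizes}. This forces $\deg q=n-1$. Also $y''y_L=yy_L''$, and $y,y_L$ have no common zeros, so the rational function $y''/y$ is a polynomial. Expanding it at infinity, we find that $y$ and $y_L$ solve
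\[
y''=n^2Q(z;t,m_*)y
\]
for some constant $m_*$.

Define $\sigma$ along the two cycles as follows. On $\bs\beta$, which we take outside the lenses, let $\sigma=y'/y$. On $\bs\alpha$, let $\sigma=y_L'/y_L$ to the left of $\Gamma$ and in the right halves of the lenses, and let $\sigma=y'/y$ on the remaining arc. At the two junctions, $y/y_L=1-y_R/y_L=1+\cO(e^{-cn})$ by \eqref{sizes}. Hence
\begin{equation}\label{integer}
\Per(\sigma\,\dd z)\in\Z^2+\cO(e^{-cn}).
\end{equation}

The lens boundaries can be moved, so \eqref{sizes} holds in fixed neighborhoods of the arcs just described. Cauchy's estimate gives $\sigma=nw+\cO(1)$ there, where $w$ is taken on $\RS$. The equation $\sigma'+\sigma^2=n^2Q(z;t,m_*)$ now shows that $m_*=m(t)+\cO(1/n)$.

Let $\sigma^{(M)}=\sum_{j=-1}^Mn^{-j}\sigma_j$, computed at $(t,m_*)$. The difference $\delta=\sigma-\sigma^{(M)}$ satisfies
\[
\delta'+(\sigma+\sigma^{(M)})\delta=\cO(n^{-M}),\qquad|\sigma+\sigma^{(M)}|\asymp n .
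\]
Each application of Cauchy's estimate, on a slightly smaller neighborhood, improves a bound on $\delta$ by the factor $1/n$, until $\delta=\cO(n^{-M-1})$.

The terms with even index sum formally to $-\frac12(\log\sum_j n^{1-2j}\sigma_{2j-1})'$. So $\sigma_2\dd z,\sigma_4\dd z,\ldots$ are exact. Moreover, $\sigma_0=-Q'/(4Q)$ and each cycle encircles two zeros of $Q$, so $\Per(\sigma_0\dd z)\in\Lambda$. With $M=2K$, relation \eqref{integer} becomes
\[
\sum_{j=0}^Kn^{1-2j}\Pi_j(t,m_*)\in\Lambda+\cO(n^{-2K-1}).
\]
Take imaginary parts and use the invertibility noted after \eqref{dm}. It follows that $m_*$ differs by $\cO(n^{-2K-2})$ from the series $\hat m$ truncated after $\hbar^{2K}$, with $\hbar=1/n$. By \eqref{Phij}, the sum above then equals $\xi_{n,K}(t)+\cO(n^{-2K-1})$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:asymp}}

Apply Lemma~\ref{l:quant} at the zero $t_*=t+s_*/n$. By \eqref{dPhi} and Taylor's formula,
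\[
\frac\Omega2\big[\xi_{n,K}(t_*)-\xi_{n,K}(t)\big]=s_*+\cO(|s_*|/n),
\]
where $\Omega$ and $\B$ are evaluated at $t$. Together with \eqref{sstar0}, this shows that the point of $\Lambda$ near $\xi_{n,K}(t_*)$ is $\lambda$. Therefore
\begin{equation}\label{sstar}
s_*=s_K\big(1+\cO(n^{-1})\big)+\cO\big(n^{-2K-1}\big).
\end{equation}

The matrix $\bs M(z;\xi)$ is $\Z^2$-periodic in $\xi$. So $[\delta]\bs M(z;\lambda+\delta)$ does not depend on $\lambda$, and it is smooth in $\delta\in[-3/4,3/4]^2$. Since $\xi_{n,K}-n\Phi=\cO(1/n)$, relation \eqref{master} gives
\begin{equation}\label{masterK}
s_*\bs S(z;0)=s_K\bs M(z;\xi_{n,K})+\cO(n^{-1}).
\end{equation}
Set $\rho:=s_*f(0;\xi_{n,K})/s_K$. The quotient $f(0;\xi_{n,K})/s_K$, extended by continuity, is bounded above and below by \eqref{fsize} and \eqref{sK}. So $\rho$ vanishes exactly when $Z_n(t)$ does, \eqref{rho} follows from \eqref{sstar}, and
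\[
\rho\bs S(z;0)=\bs F(z;\xi_{n,K})+\cO(n^{-1}).
\]

Outside the lenses $P_n=\bs S_{11}e^{ng}$, and on $J$ we have $P_n=\sum_\pm(\bs S_{11})_\pm e^{ng_\pm}$. The lenses can be taken arbitrarily thin, so both formulae for $P_n$ follow. Finally, $A^*=-L/(4\ic z)+\cO(z^{-2})$. Comparing the coefficients of $z^{-1}$ and using \eqref{Y1}, we obtain \eqref{coeffs}. \qed

\subsection{Proof of Theorem~\ref{t:sharp}}

Fix $t$, and write $d=d_{n,K}$ and $\epsilon=n^{-2K-1}$. If $d=0$ or $Z_n(t)=0$, then $d=\cO(\epsilon)$ and $E_{n,K}=1$, so both inequalities hold. We exclude these cases.

By periodicity and compactness, $\|Af(v;\xi)\|\asymp1$ for real $\xi$. Hence $\|\mathcal P_{n,K}\|\asymp1/d$. By \eqref{masterK},
\[
s_*\big(P_ne^{-ng}-\mathcal P_{n,K}\big)=(s_K-s_*)\mathcal P_{n,K}+\cO(n^{-1}).
\]
Let $c=\frac\Omega2[\Phi_{K+1}(t)]$, so that $s_{K+1}=s_K-c\epsilon$. Relation \eqref{sstar} with $K+1$ in place of $K$ gives $s_K-s_*=c\epsilon+\cO((d+\epsilon)/n)$. Therefore
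\begin{equation}\label{exacterr}
\frac{\|P_ne^{-ng}-\mathcal P_{n,K}\|}{\|\mathcal P_{n,K}\|}=\frac{|c|\epsilon+\cO((d+\epsilon)/n)}{|s_*|}.
\end{equation}

If $d\ge C\epsilon$ with $C$ large, then $|s_*|\asymp d$, and \eqref{exacterr} is $\cO(\epsilon/d+1/n)$. If $d<C\epsilon$, the upper bound is trivial.

Now let $c\ne0$. If $\epsilon/d\ge C/n$ with $C$ large, then the numerator in \eqref{exacterr} is at least $|c|\epsilon/2$, while $|s_*|=\cO(d+\epsilon)$. So $E_{n,K}$ is at least a constant times $\min\{1,\epsilon/d\}$. If $\epsilon/d<C/n$, the lower bound is trivial. Relation \eqref{sharp0} follows, since $\Phi_1(t)\ne0$ by Proposition~\ref{p:corr} and $d_n\le1$. \qed

\section{Exceptional Sets}\label{s:metric}

In this section we prove Theorem~\ref{t:metric}. We use two results from metric number theory.

The first is the inhomogeneous Khintchine theorem of Schmidt \cite{Sch}. Let $\psi>0$ be non-increasing. The set of $x\in\R^2$ with $\dist(nx,\Lambda)<\psi(n)$ for infinitely many $n$ is null if $\sum\psi(n)^2<\infty$, and it has full measure otherwise.

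The second is the mass transference principle of Beresnevich and Velani \cite[Theorem~2]{BV}. Let $0<\delta<2$, and consider disks in $\R^2$ with centers $x_i$ and radii $r_i\to0$. Suppose that almost every point lies in infinitely many of the disks with centers $x_i$ and radii $r_i^{\delta/2}$. Then the set of points that lie in infinitely many of the original disks has infinite $\delta$-dimensional Hausdorff measure in every disk.

\begin{lemma}\label{l:dim}
Let $\nu>1/2$ and $c>0$, and let $x_{n,\lambda}=\lambda/n+\cO(n^{-2})$ uniformly for $n\in\N$ and $\lambda\in\Lambda$. Consider the set of $x\in\R^2$ such that $\min_\lambda|x-x_{n,\lambda}|<cn^{-1-\nu}$ for infinitely many $n$. It is a dense $G_\delta$ set, and it has dimension $3/(1+\nu)$ in every disk.
\end{lemma}

\begin{proof}
The union of the open disks with $n\ge n_0$ is dense for each $n_0$, which gives the first claim. For each $n$, only $\cO(n^2)$ of the disks meet a given bounded set, and $\sum n^{2-(1+\nu)\delta}$ converges for $\delta>3/(1+\nu)$. This gives the upper bound.

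For $\delta=3/(1+\nu)$, the enlarged disks have radii $c^{\delta/2}n^{-3/2}$. For large $n$ they contain the disks of half that radius centered at $\lambda/n$. By Schmidt's theorem, with $\psi$ a multiple of $n^{-1/2}$, almost every point lies in infinitely many of them. Mass transference, applied to the disks with $|\lambda|\le n^2$, gives the lower bound.
\end{proof}

\subsection{Proof of (1) and (2)}

Let $\mathcal W_\nu$ be the set of $t\in O$ with $d_{n,K}(t)<n^{-\nu}$ for infinitely many $n$. Fix a small closed disk $D\subset O$. Near $D$, the map $\xi_{n,K}/n$ differs from the diffeomorphism $\Phi$ by $\cO(n^{-2})$ in the $C^1$ norm. So for large $n$ and $\lambda/n\in\Phi(D)$, the equation $\xi_{n,K}(t)=\lambda$ has a unique solution $t_{n,\lambda}$ near $D$, and
\[
x_{n,\lambda}:=\Phi(t_{n,\lambda})=\lambda/n+\cO(n^{-2}).
\]
For the other pairs $(n,\lambda)$ put $x_{n,\lambda}=\lambda/n$. On compact subsets of the interior of $D$ we have $d_{n,K}(t)\asymp n\min_\lambda|\Phi(t)-x_{n,\lambda}|$. By Lemma~\ref{l:dim}, for $\nu>1/2$ the set $\mathcal W_\nu$ has dimension $3/(1+\nu)$ in every disk. It is therefore dense, and it is a $G_\delta$ set by definition.

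By Theorem~\ref{t:sharp}, the set in (1) is contained in $\mathcal W_\nu$ for every $\nu<2K+1$, and it contains $\mathcal W_{2K+1}\setminus\{\Phi_{K+1}=0\}$. Likewise, the set in (2) is contained in $\mathcal W_{2K}$, and it contains $\mathcal W_\nu\setminus\{\Phi_{K+1}=0\}$ for every $\nu>2K$. The set $\{\Phi_{K+1}=0\}$ is closed and nowhere dense by Proposition~\ref{p:corr}, so every disk contains a smaller disk that avoids it. Both claims follow. \qed

\subsection{Proof of (3) and (4)}

By Theorem~\ref{t:period}, null sets correspond under $\Phi$. The convergence case of Schmidt's theorem shows that $nd_n\to\infty$ for almost every $t$. For such $t$ and large $n$, relations \eqref{sharp0}, \eqref{sstar0}, and \eqref{gammapole} give
\[
1+nE_{n,0}\asymp d_n^{-1},\qquad 1+|\gamma_n^2|\asymp d_n^{-2}.
\]
Each estimate in (3) is therefore equivalent to $\liminf\varphi(n)d_n>0$. Schmidt's theorem with $\psi=1/(j\varphi)$, $j\in\N$, proves (3).

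For (4), take $D$ as above. If $\lambda/n\in\Phi(D)$, apply \eqref{sstar0} at $\Phi^{-1}(\lambda/n)$, where $s_0=0$. It gives a zero of $Z_n$ within $\cO(n^{-2})$ of that point, and no other zero within $r/n$ of it. By Lemma~\ref{l:quant} with $K=0$, every zero in a compact subset of the interior of $D$ arises in this way when $n$ is large.

By \eqref{gammapole}, for large $n$ the inequality $|\gamma_n^2(t)|\ge n^{2\nu}$ holds if $t$ is within $\frac12n^{-1-\nu}$ of a zero of $Z_n$. It fails if $t$ is at distance more than $2n^{-1-\nu}$ from all the zeros. Lemma~\ref{l:dim}, applied to the images of the zeros under $\Phi$, completes the proof. \qed

\end{document}
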